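# Graphs whose toric ideals are generated by circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohsugi and Hibi characterized the simple graphs whose toric ideal is generated by circuits with a squarefree term. We remove the restriction on the circuits. The toric ideal of a graph, possibly with loops, is generated by circuits if and only if the graph has no induced subgraph in an explicit family, which we call necklaces. The same theorem handles every bound on the handle length of the circuits, and the two Ohsugi–Hibi characterizations are its first two cases. We also show that the minimal obstructions are universal, that all these generation properties are coNP-complete, and that the square of every binomial in the toric ideal of a graph lies in the circuit ideal.

## 1. Introduction

Graphs are finite and have no multiple edges. Loops are allowed. They count as odd cycles of length one and are inherited by induced subgraphs. A graph is *simple* if it has no loops.

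Let $\Bbbk$ be a field. The toric ideal $I_G$ of a graph $G$ is the kernel of
$$\Bbbk[x_e: e\in E(G)]\to \Bbbk[t_v: v\in V(G)],\qquad x_{uv}\mapsto t_ut_v .$$
A *binomial* is a difference of two monomials. It is *minimal* if it belongs to some minimal binomial generating set of $I_G$. A *circuit* of an integer matrix is a primitive kernel vector $c$ of minimal support, which we identify with $x^{c^+}-x^{c^-}$. The circuits of $I_G$ are those of the incidence matrix of $G$.

A *dumbbell* consists of two odd cycles joined by a path, its *handle*. If the handle has length $0$, the cycles share exactly one vertex. Otherwise they are disjoint and the handle meets them only in its ends.

The circuits of $I_G$ are the binomials of the even cycles and the dumbbells of $G$ ([V, Proposition 4.2]; for loops see [MV, §3]). Cycle edges have exponent $1$, and handle edges have exponent $2$ and alternate between the two terms. We give even cycles handle length $0$. For $\ell\in\{0,1,2,\dots,\infty\}$, put
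$$J_\ell(G)=\langle\,\text{circuits of } I_G \text{ of handle length at most }\ell\,\rangle .$$
Thus $J_0$ is generated by the circuits with two squarefree terms, $J_1$ by those with a squarefree term, and $J_\infty$ by all circuits.

### Previous results

Bogart, Jensen and Thomas [BJT] asked when a toric ideal is generated by circuits, and gave a general criterion in terms of polytopes. For graphs, $I_G=J_1(G)$ when the edge ring is normal [OH2, MV], and $I_G=J_\infty(G)$ when $G$ is simple and $I_G$ is a complete intersection [TT]. The strongest characterization by forbidden subgraphs that I know of is the following.

**Theorem** (Ohsugi–Hibi [OH3, Theorems 2.4 and 2.6]). *Let $G$ be connected and simple, and let $\ell\in\{0,1\}$. Then $I_G=J_\ell(G)$ if and only if $G$ has no induced dumbbell of handle length greater than $\ell$.*

Reyes, Tatakis and Thoma [RTT, Theorem 4.13] determined which closed walks give minimal binomials. This gives a walk-by-walk test for generation by circuits, and their ideas are used in Section 4.

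### New results

A *lollipop with root $s$* is an odd cycle together with a path, the *stem*, that starts at $s$ and meets the cycle only in its last vertex. The stem may have length $0$. Two chords of a cycle *cross* if their four ends are distinct and alternate around the cycle.

**Definition.** A *necklace* is a graph built in three steps.

1. Take a cycle $C$ and a set of pairwise nonconsecutive vertices of $C$, called *beads*, such that the number of other vertices is even. Colour those other vertices alternately black and white around $C$, skipping the beads.
2. Add any set of chords, each joining two vertices of the same colour, such that no black chord crosses a white chord. Loops at coloured vertices are allowed and count as chords.
3. At each bead $s$ do one of the following. Either attach a lollipop with root $s$ whose other vertices are new, or *split* $s$: replace it by a path of odd length and join both ends of this path to both neighbours of $s$. At least two beads must receive lollipops.

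For example, a 4-cycle with triangles attached at two opposite vertices is a necklace.

**Theorem A.** *For every graph $G$ and every $\ell\in\{0,1,\dots,\infty\}$, the following are equivalent.*

1. *$I_G=J_\ell(G)$.*
2. *Every minimal binomial of $I_G$ is a circuit of handle length at most $\ell$.*
3. *$G$ has no induced necklace and no induced dumbbell of handle length greater than $\ell$.*

*In particular, $I_G$ is generated by circuits if and only if $G$ has no induced necklace.*

In a simple necklace, two lollipops and a shortest path between their roots form an induced dumbbell of handle length at least $2$. So for simple graphs and $\ell\le1$ the necklace condition is redundant, and we recover the Ohsugi–Hibi theorem. With loops it is needed even for $\ell=1$, as the 4-cycle with a loop at every vertex shows. Theorem A also implies that the toric ideals of all chordal graphs and all claw-free graphs are generated by circuits (Corollary 7).

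Necklaces form a much larger family than dumbbells, and the next two theorems show that this is unavoidable. Call $G$ a *minimal obstruction* if $I_G$ is not generated by circuits but the toric ideal of every proper induced subgraph is.

**Theorem B.** *Let $H$ be a simple graph with $n\geq1$ vertices, and let $r\ge2$. There is an explicit simple necklace $N_r(H)$, with $r$ lollipops and $4n+7r$ vertices, that contains $H$ as an induced subgraph and is a minimal obstruction if and only if $I_H$ is generated by circuits.*

*Consequently there are $2^{\Theta(m^2)}$ nonisomorphic minimal obstructions with at most $m$ vertices.*

By comparison, there are only $O(m^3)$ dumbbells with at most $m$ vertices.

**Theorem C.** *For each fixed $\ell\in\{0,1,\dots,\infty\}$, deciding whether $I_G=J_\ell(G)$ is coNP-complete. Moreover, among connected simple graphs it is NP-hard to distinguish those with $I_G\ne J_\infty(G)$ from those with a normal edge ring and $I_G=J_0(G)$.*

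By Theorems B and C, the minimal obstructions cannot be recognized in polynomial time unless P = NP.

Finally, we bound the failure of generation by circuits. Eisenbud and Sturmfels [ES, Proposition 8.7] proved that circuits generate a toric ideal up to radical. For binomials in the toric ideal of a graph, we obtain the best possible exponent.

**Theorem D.** *For every graph $G$ and every binomial $f\in I_G$, we have $f^2\in J_\infty(G)$. The analogous statement holds for every integer matrix whose circuits have entries in $\{0,\pm1,\pm2\}$.*

## 2. Preliminaries

For $\delta\in\mathbb N^{V(G)}$, a *$\delta$-factor* is a multiset $M$ of edges with degree $\delta_v$ at each vertex $v$, where a loop counts twice. The corresponding monomials $x^M$ are the monomials of multidegree $\delta$. Two $\delta$-factors are *linked* if they are joined by a sequence of $\delta$-factors in which consecutive members share an edge. The first lemma is standard (compare [CKT]).

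**Lemma 1.**

(a) *If $x^M-x^{M'}$ is minimal, then $M$ and $M'$ are not linked.*

(b) *Suppose the $\delta$-factors fall into two nonempty classes, and factors in different classes never share an edge. Then every binomial generating set of $I_G$ contains some $x^M-x^{M'}$ with $M,M'$ in different classes.*

*Proof.* (a) If $M$ and $M'$ are linked, then $x^M-x^{M'}\in\mathfrak m I_G$, where $\mathfrak m$ is the ideal of the variables. Such an element lies in no minimal homogeneous generating set.

(b) Summing the coefficients over the first class is a nonzero linear functional on $(I_G)_\delta$. It is therefore nonzero on some monomial multiple of a generator. The two terms of that multiple lie in different classes, so they are coprime and the multiplier is $1$. ∎

**Lemma 2.** *In a connected nonbipartite graph, every vertex $s$ is the root of an induced lollipop.*

*Proof.* If there is a loop, use a shortest path from $s$ to the set of looped vertices. Otherwise take a shortest odd cycle $D$, which is induced. If $s\in D$, we are done.

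If not, take a shortest path $P$ from $s$ to $D$, and let $v$ be its last vertex outside $D$. No earlier vertex of $P$ has a neighbour on $D$. If $v$ has only one neighbour on $D$, use $P\cup D$. Otherwise the neighbours of $v$ divide $D$ into arcs, one of which has odd length. This arc and $v$ form an induced odd cycle, and the part of $P$ from $s$ to $v$ serves as its stem. ∎

Two chords $ac$ and $bd$ of a cycle, with four distinct ends, form a *twist* if:

- the cycle consists of disjoint paths $X$ from $a$ to $b$ and $Y$ from $c$ to $d$, together with the edges $bc$ and $da$; and
- $ac,bd,bc,da$ are the only edges between $X$ and $Y$.

We call $X$ and $Y$ the *sides* of the twist.

A *weak necklace* is defined like a necklace, with two changes. Every bead receives a lollipop, so we call the beads *roots*. A black chord may cross a white chord, provided the two form a twist.

Every necklace is a weak necklace. To see this, route the cycle through each splitting path and colour the vertices of that path alternately. The two unused edges at its ends form a twist and cross no other chord.

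## 3. The obstructions force generators

**Proposition 3.** *If $G$ has an induced dumbbell, then every binomial generating set of $I_G$ contains its circuit, up to sign. If $G$ has an induced necklace, then $I_G\ne J_\infty(G)$.*

*Proof.* Let $\delta$ be the degree of the circuit of an induced dumbbell. The incidence matrix of the dumbbell has a kernel of rank one, so the two terms of the circuit are the only $\delta$-factors. Apply Lemma 1(b).

Now let $N$ be an induced necklace built on the cycle $C$. Put $\delta_v=2$ at all stem vertices, including the roots. Put $\delta_v=1$ at the other vertices of $N$, and $\delta_v=0$ outside $N$.

Let $s$ be a bead with neighbours $p,q$ on $C$. Its *gadget* is the set of edges of $N$ that meet its lollipop or splitting path. The sum of $\delta$ over that lollipop or path is even, and $\delta_p=\delta_q=1$. Hence the gadget edges of a $\delta$-factor cover either both of $p,q$ (the gadget is *on*) or neither (it is *off*). The two states look as follows.

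- *Lollipop.* Starting from the root, the stem edges have multiplicities $0,2,0,\dots$ in the on state and $2,0,2,\dots$ in the off state. The last stem vertex then needs degree $0$ from the odd cycle in one state and degree $2$ in the other. This forces two complementary sets of edges of the odd cycle.
- *Splitting path $y_1\dots y_{2k}$.* The off state uses $y_1y_2,y_3y_4,\dots$. The on state uses the remaining path edges, together with either $\{py_1,qy_{2k}\}$ or $\{qy_1,py_{2k}\}$.

In each case both states exist, and no edge occurs in both.

Form an even cycle $\bar C$, possibly of length $2$, by replacing each path $p\,s\,q$ through a bead by a single edge. Every $\delta$-factor gives a perfect matching of $\bar C$ together with its chords, and every such matching arises in this way.

We claim that such a matching uses no chord. Suppose it does, and mark the ends of the chords used. The vertices between two consecutive marked vertices are matched along $\bar C$, so the marked vertices alternate in colour. Choose a used chord and one of its two arcs with as few interior marked vertices as possible. By alternation, the interior contains a marked vertex of the opposite colour. The chord used at that vertex cannot cross the chosen one, so it cuts off an arc with fewer interior marked vertices. This contradiction proves the claim.

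The $\delta$-factors therefore fall into two classes, one for each perfect matching of the cycle $\bar C$. Factors in different classes have every gadget in opposite states, and share no edge. By Lemma 1(b), every binomial generating set contains some $x^M-x^{M'}$ with $M,M'$ in different classes. Its support contains all the lollipops and a cycle through their roots. The support thus properly contains a dumbbell, so this binomial is not a circuit. ∎

## 4. Finding an obstruction

The restrictions on minimal binomials obtained in Lemma 4 and in the proof of Lemma 5 are due to Reyes, Tatakis and Thoma [RTT]. A twist is what they call an $F_4$ crossed by no chord. We give a short proof that covers loops, using the classical reduction of factors to perfect matchings by cloning vertices.

**Lemma 4.** *Let $M,M'$ be unlinked perfect matchings of a simple graph. Then $Z=M\cup M'$ is a Hamiltonian cycle. Colour $Z$ alternately black and white. Then every chord joins two vertices of the same colour, and a black chord and a white chord that cross form a twist.*

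*Proof.* Since $M$ and $M'$ are unlinked,

$(*)$ no perfect matching contains both an edge of $M$ and an edge of $M'$.

Thus $M\cap M'=\emptyset$ and $M\cup M'$ is a single cycle.

Suppose a chord has ends of different colours. Deleting its ends from $Z$ leaves two nonempty paths, one perfectly matched by $M$ and the other by $M'$. This contradicts $(*)$.

Now let chords $ac$ and $bd$ of different colours cross, with $a,b,c,d$ in cyclic order. The open arcs $(a,b)$ and $(c,d)$ are perfectly matched by one of $M,M'$, and the open arcs $(b,c)$ and $(d,a)$ by the other. Adding $ac$ and $bd$ gives a perfect matching. By $(*)$, one of these two pairs consists of empty arcs. By symmetry we may assume that $bc,da\in M$. Let $X$ and $Y$ be the two paths obtained from $Z$ by deleting these edges.

If $Z$ has length $4$, we are done. Otherwise
$$M''=(M\setminus\{bc,da\})\cup\{ac,bd\}$$
shares an edge with $M$, so it is not linked to $M'$. The alternating colouring of the cycle $M''\cup M'$ is obtained from that of $Z$ by exchanging the colours on $Y$. A fifth edge between $X$ and $Y$ would be a chord of both cycles, and its ends would have different colours in one of them. We have shown that this is impossible. ∎

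**Lemma 5.** *Let $M,M'$ be unlinked $\delta$-factors of $G$, and let $f=x^M-x^{M'}$. Then one of the following holds.*

(a) *$f$ is a circuit of handle length $0$.*

(b) *$f$ is a circuit of handle length $r\ge1$, and $G$ has an induced dumbbell of handle length at least $r$.*

(c) *$G$ has an induced weak necklace.*

*Proof.* Delete the vertices with $\delta_v=0$. Form a simple graph $F$ by replacing each vertex $v$ by $\delta_v$ clones. Two distinct vertices of $F$ are adjacent when their images are adjacent in $G$. In particular, two clones of $v$ are adjacent exactly when $v$ has a loop.

Every $\delta$-factor lifts to a perfect matching of $F$, and every perfect matching of $F$ projects to a $\delta$-factor. So lifts of $M$ and $M'$ are unlinked. By Lemma 4 they form a Hamiltonian cycle $Z$, which we colour alternately. It projects to a closed walk $W$ whose edges alternate between $M$ and $M'$.

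*Step 1: two clones $v',v''$ of a vertex have different colours.* Suppose not, and let $p$ be a neighbour of $v'$ on $Z$. Then $pv''$ is an edge with ends of different colours, so it lies on $Z$. The consecutive edges $pv'$ and $pv''$ project to a common edge of $M$ and $M'$, a contradiction.

Hence $\delta_v\le2$ for all $v$. Also, if $\delta_v=2$ and $v$ has a loop, then $v'v''$ lies on $Z$.

*Step 2: vertices with $\delta_v=2$ separate the graph.* Let $R$ be one of the two open arcs of $Z$ between $v'$ and $v''$. It has an even number of vertices. Suppose it is nonempty, with ends $p$ next to $v'$ and $q$ next to $v''$. Then $v'q$ and $v''p$ are crossing chords of different colours, so they form a twist. Either its two cycle edges are $v'p$ and $qv''$, or $Z$ is the 4-cycle $v'pqv''$. In both cases:

$(\dagger)$ the only edges of $F$ leaving $R$ are the four edges between $\{p,q\}$ and $\{v',v''\}$.

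Every vertex of $R$ has a neighbour in $R$, and clones have the same neighbours apart from each other. So $(\dagger)$ implies that no vertex has a clone in each of the two arcs. Thus $v$ divides $W$ into two closed walks $W_1,W_2$ of odd length that meet only in $v$, and:

$(\ddagger)$ no edge of $G$ joins $W_1-v$ to $W_2-v$, and every edge of $G$ at $v$ belongs to $W$.

*Step 3: the shape of $W$.* By Step 2, no two clone pairs cross on $Z$. Identify these pairs one at a time. Each identification divides one cycle into two. So $W$ is a union of cycles, where lengths $1$ and $2$ are allowed. Each vertex with $\delta_v=2$ lies on two of the cycles, and each other vertex lies on one. The cycles are the nodes of a tree $T$ whose edges are the vertices with $\delta_v=2$.

If $T$ has one node, then $W$ is an even cycle and (a) holds. Otherwise the leaves of $T$ are odd cycles.

Suppose every nonleaf has length $2$. Then $T$ is a path and $f$ is the circuit of a dumbbell. If its handle has length $0$, then (a) holds. Otherwise apply Lemma 2 to the subgraphs induced by its two odd cycles, with the ends of the handle as roots. By $(\ddagger)$, the two resulting lollipops and the handle form an induced dumbbell, and (b) holds.

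*Step 4: some nonleaf $C$ has length at least $3$.* Let $S$ be the set of vertices of $C$ with $\delta_v=2$, so $|S|\ge2$. For $s\in S$, let $G_s$ be the subgraph induced by the one of the two closed walks at $s$ that does not contain $C$. The graphs $G_s$ are disjoint, connected and nonbipartite. By $(\ddagger)$, the only edges leaving $G_s$ are the two edges of $C$ at $s$.

No two vertices $s,t\in S$ are consecutive on $C$. Otherwise both clones of $t$ would be adjacent to a clone of $s$. By $(\dagger)$ they would be the two ends of one arc between the clones of $s$, and $C$ would have length $2$.

The cycle $Z$ is obtained from $C$ by replacing each $s\in S$ by a path with an even number of vertices. Hence the colouring of $Z$ restricts to an alternating colouring of $V(C)\setminus S$. Every nonloop chord of $C$ avoids $S$ and is a chord of $Z$, so its ends have the same colour. Two crossing chords of different colours form a twist of $Z$. Their ends avoid $S$, so the two cycle edges of this twist lie on $C$, and the chords form a twist of $C$.

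By Lemma 2, each $G_s$ contains an induced lollipop with root $s$. Together with $C$, these lollipops induce a weak necklace. ∎

**Lemma 6.** *Every weak necklace contains an induced necklace.*

*Proof.* Choose an induced weak necklace whose cycle $C$ is as short as possible. Consider crossing chords $ac,bd$ of different colours. They form a twist with sides $X$ from $a$ to $b$ and $Y$ from $c$ to $d$. Name the sides so that $X$ contains a root. None of $a,b,c,d$ is a root.

*Claim: $Y$ contains no root, and no chord has both ends in $Y$.*

Suppose otherwise. Let $Y^+$ be the subgraph induced by $Y$ and the lollipops rooted on $Y$. Then $Y^+$ has an odd cycle that misses $c$ or $d$. Indeed, if $Y$ contains a root, take the cycle of its lollipop. If not, a chord inside $Y$ closes an odd cycle with a subpath of $Y$. This chord is not $cd$, because $c$ and $d$ have different colours.

By symmetry, assume that the odd cycle misses $d$. The graph $Y^+-d$ is connected, so by Lemma 2 it contains an induced lollipop $L$ with root $c$. The only edges between $L$ and $X$ are $ca$ and $cb$.

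Let $C'$ be the cycle formed by $X$ and $c$, with the lollipops rooted on $X$ and the new lollipop $L$. It has at least two roots, no two of them consecutive. Its colouring alternates because $a$ and $b$ have different colours. Its chords are the chords of $C$ inside $X$.

If two of these chords cross and have different colours, they form a twist of $C$ whose two cycle edges lie in $X$. One side of that twist contains $Y\cup\{a,b\}$, so the chords also form a twist of $C'$. We have obtained an induced weak necklace with a shorter cycle. This contradiction proves the claim.

Thus $Y$ is an induced path of odd length, attached to the rest of the graph only by the four edges between $\{c,d\}$ and $\{a,b\}$. The only chords meeting $Y$ are $ac$ and $bd$, and each of them crosses only the other.

Let $a'c',b'd'$ be another crossing pair of different colours, with rootless side $Y'$ from $c'$ to $d'$. The two pairs share no chord, so $a',b',c',d'\notin Y$ and $c,d\notin Y'$. The arc $b'Y'a'$ has its ends outside $Y$ and contains neither end of $Y$. Hence it is disjoint from $Y$.

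So the rootless sides are pairwise disjoint, and they are adjacent neither to one another nor to roots. Contract each of them to a bead. This gives a cycle with beads and chords as in steps 1 and 2 of the definition of a necklace. Splitting the new beads recovers our graph, which is therefore a necklace. ∎

**Proof of Theorem A.** The implication (2)⇒(1) is immediate, and (1)⇒(3) is Proposition 3. Assume (3), and let $f$ be a minimal binomial. By Lemma 1(a), Lemma 5 applies to $f$. Case (c) is excluded by Lemma 6, and in case (b) we have $r\le\ell$. This proves (2). ∎

An *apple* is a chordless cycle of length at least $4$ with one pendant vertex attached.

**Corollary 7.** *If a simple graph $G$ has no induced apple, then $I_G$ is generated by circuits. In particular, this holds for chordal graphs and for claw-free graphs.*

*Proof.* Let $s$ be the root of a lollipop in a simple necklace. Its two neighbours on the cycle are nonadjacent. A shortest path between them that avoids this lollipop forms, with $s$, a chordless cycle of length at least $4$. Adding a neighbour of $s$ in the lollipop gives an induced apple. Now apply Theorem A. ∎

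This does not follow from the Ohsugi–Hibi theorem, because two triangles joined by a path of any length form a chordal, claw-free dumbbell.

## 5. Minimal obstructions

**Proof of Theorem B.** Let $V(H)=\{h_1,\dots,h_n\}$. Add a clique
$$Q=\{k_1,\dots,k_n,\ p_1,q_1,\dots,p_r,q_r\}$$
and join every vertex of $Q$ to every vertex of $H$. Call the vertices of $Q\cup V(H)$ *inner*, and order them cyclically as
$$k_1,h_1,\dots,k_n,h_n,\ p_1,q_1,\dots,p_r,q_r .$$
Join $p_i$ to $q_i$ by a new path $p_is_iw_iq_i$. Join every other pair of cyclically consecutive inner vertices by a new path of length $2$, whose middle vertex we call a *connector*. These paths form a cycle $C$. Finally, attach a triangle at each $s_i$.

The resulting graph $N=N_r(H)$ has $4n+7r$ vertices. It is a necklace with beads $s_i$, in which all inner vertices are black.

*Claim: every induced necklace $N'$ of $N$ either equals $N$ or lies in $H$.*

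View $N'$ as a weak necklace with cycle $C'$. From now on, roots and colours refer to $N'$. We use the following properties:

- $N'$ is connected and has minimum degree at least $2$.
- The roots are pairwise nonadjacent cut vertices of degree at least $3$, and each has exactly two neighbours on $C'$.
- Two adjacent coloured vertices are consecutive on $C'$ if and only if their colours differ.

Suppose $N'$ misses $Q$. The connectors and the $w_i$ have degree at most $1$ in $N-Q$, so they are not in $N'$. What remains is the disjoint union of $H$ and $r$ triangles. Hence $N'\subseteq H$.

Now suppose $N'$ meets $Q$. Then no $h_i$ is a cut vertex of $N'$. Indeed, each of its neighbours in $N'$ lies in the clique $Q\cap N'$ or is adjacent to it. For connectors this follows from the minimum degree. So all roots lie in $Q\cup\{s_1,\dots,s_r\}$. At most one root lies in $Q$, so some $s_i$ is a root, and $C'$ contains the path $p_is_iw_iq_i$.

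Suppose some $k\in Q$ is a root. Then $k\neq p_i$. Since $p_i$ is adjacent to all other inner vertices, the lollipop at $k$ has no inner vertex except $k$. Its odd cycle must therefore be the triangle at some $s_j$ with $j\ne i$, and $k\in\{p_j,q_j\}$. Since $k$ is adjacent to $p_i$ and $q_i$, we get $C'=p_is_iw_iq_ik$. This cycle has exactly three coloured vertices, which is impossible.

Thus all roots are among $s_1,\dots,s_r$. Let $s_i$ and $s_j$ be two roots. Then $p_i$ and $q_i$ have the same colour, and so do $p_j$ and $q_j$. These two colours agree, since otherwise $p_i$ would be consecutive on $C'$ with each of $s_i,p_j,q_j$. Any other inner vertex of $C'$ is adjacent to all of $p_i,q_i,p_j,q_j$, so it has that colour too.

It follows that $C'$ uses no edge between inner vertices, so $C'=C$. Every $s_a$ is a root, because $p_a$ and $q_a$ have the same colour. Hence $N'=N$, which proves the claim.

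By the claim and Theorem A, $N_r(H)$ is a minimal obstruction if and only if $I_H$ is generated by circuits.

For the count, let $H$ range over the $2^{\lfloor n^2/4\rfloor}$ bipartite graphs with a fixed balanced bipartition. None contains a necklace. The graphs $N_2(H)$ are then distinct labelled minimal obstructions on $4n+14$ vertices. They represent at least
$$2^{\lfloor n^2/4\rfloor}/(4n+14)!=2^{\Omega(n^2)}$$
isomorphism classes. The upper bound $2^{O(m^2)}$ is trivial. ∎

**Example 8 (split beads are needed).** Take the 7-cycle $s\,a\,t\,b\,z\,c\,d$ with beads $s,t,z$. Attach triangles at $s$ and $t$, and split $z$ into an edge $z_1z_2$. Consider the cycle of an induced weak necklace in this graph.

It cannot be $bz_1cz_2$, since the roots would be $b,c$ and the chord $z_1z_2$ would join different colours. It cannot have length $7$. In that case the unused $z_i$ has three neighbours on the cycle and must be absent, so the roots are $s,t$ and five vertices are coloured.

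So the cycle has length $8$, its roots are $s,t$, and it has crossing chords of different colours. This graph is therefore a minimal obstruction that cannot be built without splitting a bead.

## 6. Complexity

Golovach, Kamiński, Paulusma and Thilikos [GKPT] proved that detecting two mutually induced odd cycles is NP-complete. We need more control over the negative instances, so we give a direct reduction. The idea of two paths that constrain each other goes back to Bienstock [B].

**Proof of Theorem C.** By Theorem A, an induced necklace together with its construction, or an induced dumbbell of handle length greater than $\ell$, certifies that $I_G\ne J_\ell(G)$. So the problem is in coNP.

Let $\varphi$ be a 3-SAT formula. Regard its clauses as disjoint sets $O_1,\dots,O_n$ of occurrences of literals. Two distinct occurrences *conflict* if they lie in the same clause or are complementary. Then $\varphi$ is satisfiable if and only if there are pairwise nonconflicting $o_1\in O_1,\dots,o_n\in O_n$.

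*Construction.* The graph $\Gamma$ has vertices $u_0,\dots,u_n$, $v_0,\dots,v_n$, $w_1,\dots,w_n$ and edges $w_iv_i$. For each $o\in O_i$, add two paths with new interior vertices:
$$u_{i-1}\,g_o\,a_o\,b_o\,u_i\quad(\text{upper}),\qquad v_{i-1}\,g'_o\,y_o\,a'_o\,b'_o\,w_i\quad(\text{lower}).$$
Put $A_o=\{a_o,a'_o\}$ and $B_o=\{b_o,b'_o\}$. Add the following edges:

- $g_og'_p$, for all distinct $o,p$ in the same clause;
- all four edges between $A_o$ and $B_p$, for every ordered conflicting pair $(o,p)$.

The graph $\Gamma$ is bipartite. One class consists of the vertices named $u,w,g',a,a'$, and the other of those named $v,g,y,b,b'$.

Take two copies $\Gamma,\tilde\Gamma$, and identify $u_n$ with $\tilde u_n$ and $v_n$ with $\tilde v_n$. Add the edges $e=u_0\tilde u_0$ and $e'=v_0\tilde v_0$. Finally, add new vertices $z,z_1,z_2$, the 4-cycle $u_nz_1zz_2$, and the edge $zv_n$. The resulting graph $G$ is connected and simple, and $G-e-e'$ is bipartite.

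*Suppose $\varphi$ is satisfiable.* Choose pairwise nonconflicting $o_1,\dots,o_n$. Their upper paths in both copies, together with $e$, form an induced odd cycle. Their lower paths and the edges $w_iv_i$ in both copies, together with $e'$, form another. No edge joins these two cycles. With $z,z_1,z_2$ they induce a necklace with roots $u_n$ and $z$. Hence $I_G\ne J_\infty(G)$.

*Suppose $\varphi$ is unsatisfiable.* Let $D,D'$ be disjoint odd cycles of $G$. Each contains $e$ or $e'$, so we may assume $e\in D$ and $e'\in D'$. We show that some edge of $\Gamma$ joins $D$ to $D'$.

Assume not. Then the following rule holds.

(R) If both cycles meet $A_o$, then neither meets $B_p$ for any $p$ conflicting with $o$. The same holds with $A$ and $B$ exchanged.

Follow $D$ from $e$ and $D'$ from $e'$ into $\Gamma$. Suppose inductively that they have reached $u_{i-1}$ and $v_{i-1}$ along the upper and lower paths of some $o_1,\dots,o_{i-1}$.

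By (R), $D$ cannot continue to a vertex $b_p$. So it continues to some $g_o$ with $o\in O_i$. The cycle $D'$ continues to some $g'_p$ with $p\in O_i$, and $p=o$ because no edge of $\Gamma$ joins the cycles.

Next, $D$ cannot continue to any $g'_q$, since these vertices are adjacent to $v_{i-1}$. Similarly, $D'$ cannot continue to any $g_q$. So the cycles reach $a_o$ and $a'_o$. Rule (R) now forces $D$ through $b_o,u_i$ and forces $D'$ through $b'_o,w_i,v_i$. Put $o_i=o$, which completes the induction step.

By (R), the occurrences $o_1,\dots,o_n$ are pairwise nonconflicting. This contradicts unsatisfiability.

The same argument applies to $\tilde\Gamma$, which shares no edge with $\Gamma$. Thus any two disjoint odd cycles of $G$ are joined by at least two edges. So $G$ has no induced dumbbell of positive handle length, and hence no induced necklace. Theorem A gives $I_G=J_0(G)$.

The edge ring of a connected simple graph is normal exactly when any two disjoint odd cycles are joined by an edge [OH1]. So the edge ring of $G$ is normal. Since $J_0\subseteq J_\ell\subseteq J_\infty$, the reduction works for every $\ell$. ∎

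## 7. Squares of binomials

**Proof of Theorem D.** Let $A$ be an integer matrix whose circuits have entries in $\{0,\pm1,\pm2\}$. Incidence matrices of graphs have this property. Let $J$ be the ideal generated by the circuits of $A$. For nonnegative integer vectors, write $\alpha\sim\beta$ if $x^\alpha-x^\beta\in J$.

We prove by induction on $\|u\|_1$ that, for $u\in\ker_{\mathbb Z}A$,
$$\gamma\ge 2u^+\quad\Longrightarrow\quad \gamma\sim\gamma-u .$$

This is clear for $u=0$. For $u\neq0$, by [S, Lemma 4.10] there is a circuit $c$ with $\operatorname{supp}c^+\subseteq\operatorname{supp}u^+$ and $\operatorname{supp}c^-\subseteq\operatorname{supp}u^-$. Each $c_j$ lies between $0$ and $2u_j$. Some $c_j$ equals $\pm1$, because $c$ is primitive. Hence $\|u-c\|_1<\|u\|_1$.

Since $\gamma\ge2u^+\ge c^+$, we have $\gamma\sim\gamma-c$. Moreover,
$$\gamma-c\ \ge\ 2u^+-c\ \ge\ 2(u-c)^+ .$$
We check the second inequality coordinatewise.

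- If $u_j\ge0$, then $0\le c_j\le 2u_j$, so $2u_j-c_j\ge\max\{0,\,2u_j-2c_j\}$.
- If $u_j<0$, then $2u_j\le c_j\le0$, so $-c_j\ge\max\{0,\,2u_j-2c_j\}$.

The induction hypothesis for $u-c$ now gives $\gamma-c\sim\gamma-u$, which completes the induction.

Let $f=x^{u^+}-x^{u^-}$. Taking $\gamma=2u^+$ gives $x^{u^+}f\in J$, and replacing $u$ by $-u$ gives $x^{u^-}f\in J$. Hence $f^2\in J$. Every binomial of the toric ideal is a monomial multiple of such an $f$. ∎

By Proposition 3, the exponent $2$ cannot be lowered for any graph with an induced necklace.

## References

[B] D. Bienstock, On the complexity of testing for odd holes and induced odd paths, *Discrete Math.* 90 (1991).

[BJT] T. Bogart, A. N. Jensen, R. R. Thomas, The circuit ideal of a vector configuration, *J. Algebra* 309 (2007); arXiv:math/0508628.

[CKT] H. Charalambous, A. Katsabekis, A. Thoma, Minimal systems of binomial generators and the indispensable complex of a toric ideal, *Proc. Amer. Math. Soc.* 135 (2007).

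[ES] D. Eisenbud, B. Sturmfels, Binomial ideals, *Duke Math. J.* 84 (1996).

[GKPT] P. A. Golovach, M. Kamiński, D. Paulusma, D. M. Thilikos, Induced packing of odd cycles in planar graphs, *Theoret. Comput. Sci.* 420 (2012).

[MV] J. Martínez-Bernal, R. H. Villarreal, Toric ideals generated by circuits, *Algebra Colloq.* 19 (2012); arXiv:0812.0195.

[OH1] H. Ohsugi, T. Hibi, Normal polytopes arising from finite graphs, *J. Algebra* 207 (1998).

[OH2] H. Ohsugi, T. Hibi, Indispensable binomials of finite graphs, *J. Algebra Appl.* 4 (2005).

[OH3] H. Ohsugi, T. Hibi, Toric ideals and their circuits, *J. Commut. Algebra* 5 (2013); arXiv:1210.3204.

[RTT] E. Reyes, C. Tatakis, A. Thoma, Minimal generators of toric ideals of graphs, *Adv. in Appl. Math.* 48 (2012); arXiv:1002.2045.

[S] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.

[TT] C. Tatakis, A. Thoma, On complete intersection toric ideals of graphs, *J. Algebraic Combin.* 38 (2013); arXiv:1110.1059.

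[V] R. H. Villarreal, Rees algebras of edge ideals, *Comm. Algebra* 23 (1995).
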